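# Exact solution of the Berezinskii equations with asymmetric scattering and long-time dynamics of the quantum boomerang effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Berezinskii equations of a weakly disordered one-dimensional system at finite frequency, for arbitrary velocities of the right- and left-moving states. The averaged density of a wave packet is a sum over spheroidal modes with closed-form weights, which extends Gogolin's static profile to the whole dynamics. We deduce the long-time expansion of every moment of the density to all orders. For the quantum boomerang effect, we give this expansion explicitly through order $t^{-4}$ and find the exact radius of convergence of the short-time series.

## I. Introduction

Anderson localization [1] does more than halt the spreading of a wave packet. If the packet is launched with a finite velocity, its mean position first moves away and then returns to the origin. This quantum boomerang effect was predicted in [2] and observed with cold atoms in [3]. It persists in spin-orbit coupled systems without time-reversal symmetry, where right and left movers have different velocities [4].

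In one dimension, the dynamics at weak disorder is encoded in the recursion relations of Berezinskii [5]. At zero frequency, their solution is the Gogolin profile [6]. At finite frequency, approximations have been used. For equal velocities, the leading tail $\ln t/t^2$ of the boomerang effect was derived in [2] from results of [7]. The low-frequency conductivity was expanded over the eigenfunctions of Berezinskii's differential equation by A. O. Gogolin [8]. Fogler and Wang [9] corrected his approximate quantization condition and weights, and recovered the two leading logarithms of the Mott–Berezinskii law. That mode expansion is the closest precursor of our method. Other finite-frequency results concern different regimes, such as Lifshitz tails [10] and local correlations in multichannel wires [11].

For unequal velocities, Janarek, Cherroret and Delande [12] derived generalized recursion relations and resummed their short-time series with Padé approximants. They fitted the long-time tail numerically. They left open its derivation, as well as the mean square width and the density profile.

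In this paper, we solve the recursion relations without any low-frequency approximation. Section II reduces all velocity ratios to a single spectral problem and corrects a term in the equations of [12]. Section III contains the exact solution, Eqs. (14) and (17). Section IV applies it to the questions left open in [12]. To our knowledge, the exact solution and the resulting terms of order $t^{-3}$ and beyond are new even for equal velocities.

## II. Berezinskii equations with asymmetric scattering

### A. Model and scales

We adopt the setting of [12]. At the energy of the packet, the clean Hamiltonian has two propagating states $e^{ik_\pm x}|\chi_\pm\rangle$, with velocities $v_+$ and $-v_-$ and spin overlap $\kappa=|\langle\chi_+|\chi_-\rangle|^2>0$. The potential is Gaussian, with $\overline{V(x)V(x')}=\eta\delta(x-x')$. The mean free path and time are $\ell=\hbar^2v_+v_-/(2\eta\kappa)$ and $\tau=2\ell/(v_++v_-)$. With $\Delta=v_-/v_+$, we define

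$$
t_0=\frac{(1+\Delta)^2}{\Delta}\,\tau,\qquad p=\frac{\Delta}{1+\Delta},\qquad q=1-p,\qquad \varepsilon=q-p, \tag{1}
$$

and use the variables $y=x/2\ell$ and $T=t/t_0$.

At weak disorder, the flux-normalized envelopes $a,b$ of the two states obey

$$
(p\,\partial_T+\partial_y)a=-iwb,\qquad (q\,\partial_T-\partial_y)b=-iw^*a . \tag{2}
$$

Here $w$ is the component of the potential near the wave number $k_+-k_-$. It is a complex white noise, with $\overline{w(y)w^*(y')}=\delta(y-y')$ and $\overline{ww}=0$. Forward scattering has been absorbed in the phases of $a$ and $b$. Equation (2) is the standard envelope form [13] of the restriction to phaseless vertices made in [5,12]. We make no further approximation.

The averaged densities are $n_+=p\overline{|a|^2}$, $n_-=q\overline{|b|^2}$ and $n=n_++n_-$. The packet starts at $y=0$ in the state $+$. A finite initial width only convolves the results with the initial density.

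### B. Recursion relations

A tilde denotes the Laplace transform in $T$, with variable $s=-i\omega t_0$. We work at $s>0$ and continue analytically when needed. On sequences $Q_m$, $m\ge0$, we introduce $(NQ)_m=mQ_m$ and

$$
\begin{aligned}
(BQ)_m&=(2m^2+2m+1)Q_m-(m+1)^2Q_{m+1}-m^2Q_{m-1},\\
\mathcal H&=B+s\left(N+\tfrac12\right).
\end{aligned}\tag{3}
$$

Since $\langle Q,BQ\rangle=\sum_m(m+1)^2|Q_{m+1}-Q_m|^2$, Hardy's inequality gives $B\ge1/4$. The left and right blocks of the diagrams are

$$
R_m=s\int_0^\infty du\,e^{-su}\Big(\frac{u}{1+u}\Big)^m,\qquad m(R_{m+1}-2R_m+R_{m-1})=sR_m . \tag{4}
$$

Set $\hat R_m=R_{m+1}$ and $z=\varepsilon s/2$. We show in Appendix A that

$$
\begin{aligned}
y>0:&\quad \tilde n_+=p\langle R,e^{-y(\mathcal H-z)}R\rangle, &\tilde n_-&=q\langle R,e^{-y(\mathcal H-z)}\hat R\rangle,\\
y<0:&\quad \tilde n_+=p\langle \hat R,e^{-|y|(\mathcal H+z)}\hat R\rangle, &\tilde n_-&=q\langle \hat R,e^{-|y|(\mathcal H+z)}R\rangle .
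\end{aligned}\tag{5}
$$

Apart from the prefactors, the asymmetry enters only through $e^{zy}$. This factor is the time shift $T\to T+\varepsilon y/2$, which symmetrizes Eq. (2).

The overlap $\kappa$ enters only through $\ell$. This differs from [12], where $s$ in Eq. (4) is replaced by $s+2/\kappa-2$. Such a term would describe absorption: $R_m$ is a moment of the reflectance of a semi-infinite sample and must tend to 1 as $s\to0$. The term disappears when $\kappa$ is also included in the backscattering part of the self-energy vertices (family a in [12]).

### C. Reduction to a single spectral problem

Let $D=R-\hat R$. Equation (4) reads $m(D_{m-1}-D_m)=sR_m$, which gives

$$
(\mathcal H+s/2)D=sR,\qquad (\mathcal H-s/2)D=s\hat R . \tag{6}
$$

All densities therefore follow from the functional $\mathcal S[f]=\langle D,f(\mathcal H)D\rangle$. With upper signs for $y>0$ and lower signs for $y<0$,

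$$
\begin{aligned}
\tilde n&=s^{-2}\,\mathcal S\big[(\lambda\pm s/2)(\lambda\mp z)e^{-(\lambda\mp z)|y|}\big],\\
\tilde n_-&=q\,s^{-2}\,\mathcal S\big[(\lambda^2-s^2/4)e^{-(\lambda\mp z)|y|}\big].
\end{aligned}\tag{7}
$$

The moments of the density are

$$
\widetilde{\langle y^j\rangle}=\frac{j!}{s^2}\,\mathcal S\Big[\frac{\lambda+s/2}{(\lambda-z)^j}+(-1)^j\frac{\lambda-s/2}{(\lambda+z)^j}\Big]. \tag{8}
$$

The norm is conserved because $\mathcal S[\lambda]=\frac s2\sum_m(R_m^2-R_{m+1}^2)=s/2$. For the reduced mean position $Y=\langle x\rangle/(v_+\tau)=\langle y\rangle/q$, we find

$$
\tilde Y=\frac2s\,\mathcal S\Big[\frac{\lambda}{\lambda^2-z^2}\Big]. \tag{9}
$$

## III. Exact solution at finite frequency

### A. Spheroidal modes

Let $(JQ)_m=(2m+1)Q_m-(m+1)Q_{m+1}-mQ_{m-1}$, and let $e_0$ be the sequence $\delta_{m0}$. Direct substitution gives

$$
\mathcal H=\tfrac12\{J+s,\,N+\tfrac12\}+\tfrac12,\qquad (J+s)D=s\,e_0 .
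$$

We now apply the unitary map $Q\mapsto\sqrt{s/2}\,e^{-u/2}\sum_mQ_mL_m(u)$ onto $L^2(1,\infty)$, where $L_m$ are the Laguerre polynomials and $u=s(\xi-1)/2$. It sends $J$ to $u$ and $N+\frac12$ to $-\partial_uu\partial_u+u/4$. Hence

$$
\mathcal H=-\partial_\xi(\xi^2-1)\partial_\xi+c^2(\xi^2-1),\qquad c=s/4 . \tag{10}
$$

This is the radial spheroidal operator of order zero. Its eigenvalues $\lambda_n>1/4$ are simple, and its normalized eigenfunctions $\psi_n$ are regular at $\xi=1$. The same map gives

$$
D(\xi)=\sqrt{2s}\,e^{s/2}K(\xi,1),\qquad K(\xi,\xi')=\frac{e^{-c(\xi+\xi')}}{\xi+\xi'} . \tag{11}
$$

### B. Weights of the modes

The problem is solvable because the kernel $K$ in Eq. (11) commutes with $\mathcal H$. This commutation is known from the theory of truncated Laplace transforms and Hankel operators [14]. It follows from

$$
(\mathcal H_\xi-\mathcal H_{\xi'})K=-(\xi-\xi')(\partial_r^2-c^2)(rK)=0,\qquad r=\xi+\xi' .
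$$

Thus $K\psi_n=K_n\psi_n$, and $\mathcal S[f]=\sum_nw_nf(\lambda_n)$ with

$$
w_n=2se^sK_n^2\,\psi_n(1)^2 .
$$

We have $0<K_n<\pi$. Indeed, $K$ is the square of the injective operator with kernel $\sqrt c\,e^{-c\xi\xi'}$, and it is dominated by the kernel $1/(\xi+\xi')$, of norm $\pi$.

Two identities determine $w_n$. First, $s\partial_sK=(\xi\partial_\xi+\xi'\partial_{\xi'}+1)K$. Taking the expectation value in $\psi_n$ and integrating by parts, we obtain

$$
\psi_n(1)^2=-s\,\frac{d\ln K_n}{ds}. \tag{12}
$$

This is the analog of Fuchs' identity for prolate functions [15].

Second, let $\mathcal M$ be the continuation $\psi(\xi)\mapsto\psi(e^{i\pi}\xi)$, for $|\xi|>1$, acting on solutions of $\mathcal H\psi=\lambda\psi$. It reverses the Wronskian, so its determinant is $-1$. Its eigenvalues are $e^{i\pi\nu}$ and $-e^{-i\pi\nu}$, which defines the characteristic exponent $\nu$ [16]. Consequently $\mathcal M-\mathcal M^{-1}=2i\sin\pi\nu$, and $\sin\pi\nu$ is entire in $\lambda$ and $c^2$.

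The equation $K_n\psi_n=K\psi_n$ continues $\psi_n$ to the plane cut along $(-\infty,-1]$. Its discontinuity across the cut gives $K_n(\mathcal M-\mathcal M^{-1})\psi_n=-2\pi i\psi_n$. Therefore $K_n=-\pi/\sin\pi\nu_n$. Since $0<K_n<\pi$, we can write

$$
\nu_n=-\tfrac12+i\mu_n,\qquad \mu_n>0,\qquad K_n=\frac{\pi}{\cosh\pi\mu_n}. \tag{13}
$$

Combining Eqs. (7), (12) and (13), we reach the central result, valid for all $s>0$ and all $\Delta$:

$$
\boxed{\;\tilde n(y,s)=-e^{s}\sum_n\frac{d}{ds}\Big[\frac{\pi^2}{\cosh^2\pi\mu_n}\Big]\Big(\lambda_n\pm\frac s2\Big)(\lambda_n\mp z)\,e^{-(\lambda_n\mp z)|y|}\;} \tag{14}
$$

### C. Integral representation and low frequencies

Expressed in terms of $\nu$, the spectral parameter is, up to a sign, the standard spheroidal eigenvalue function [16]. With $\Lambda=\nu(\nu+1)$,

$$
\lambda(\nu)=-\Lambda+\sum_{k\ge1}c^{2k}\beta_k(\nu),\qquad \beta_1=-\frac12+\frac1{2(4\Lambda-3)} . \tag{15}
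$$

Appendix B gives a recursion for the $\beta_k$ and shows that the series converges for small $c$ away from the half-integers other than $-1/2$. It also shows that the $\nu_n$ solve $\theta(\nu)=-1$, where

$$
\theta=\frac{\sin\pi\nu}{\pi}\left[\frac{\Gamma(\frac12-\nu)\Gamma(1+\nu)}{\Gamma(\frac32+\nu)}\right]^2\Big(\frac s{16}\Big)^{2\nu+1}\exp\Big[-\sum_{k\ge1}\frac{c^{2k}}{2k}\beta_k'(\nu)\Big]. \tag{16}
$$

Without the last factor, this is the approximate condition of [9]. For all sufficiently small $s>0$, the mode sum is exactly equal to

$$
\boxed{\;\mathcal S[f]=-se^s\!\int_{\mathrm{Re}\,\nu=-1/4}\frac{d\nu}{2\pi i}\;\Xi\,\frac{1-\theta}{1+\theta},\qquad \Xi=f(\lambda(\nu))\,\lambda'(\nu)\,\frac{\pi^3\cos\pi\nu}{\sin^3\pi\nu}\;} \tag{17}
$$

As $s\to0$, $\theta$ vanishes on the contour. Moving the contour to $\nu=-\frac12+i\mu$ then gives $s\tilde n\to n_G$, with

$$
n_G(y)=2\pi^2\int_0^\infty d\mu\,\frac{\mu\sinh\pi\mu}{\cosh^3\pi\mu}\Big(\mu^2+\frac14\Big)^2e^{-(\mu^2+1/4)|y|}. \tag{18}
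$$

This is Gogolin's profile [6], here obtained for any asymmetry.

For the rational functions $f$ in Eqs. (8) and (9), we instead move the $\theta$-dependent part of the integral to the right. For any integer $l_0\ge0$, Appendix C yields

$$
\frac{\mathcal S[f]}{se^s}=\mathcal A_f(s)-2\sum_{l=0}^{l_0}\oint_{|\nu-l|=1/8}\frac{d\nu}{2\pi i}\,\frac{\Xi\,\theta}{1+\theta}+O(s^{2l_0+3/2}). \tag{19}
$$

The function $\mathcal A_f$ is analytic at $s=0$, and it is even if $f$ does not depend on $s$. Expanding the integrand in $\theta$ and $s$ leaves only residues at integers. Each one is a power of $s$ times a polynomial in $\ln s$, so Eq. (19) generates the low-frequency expansion to all orders.

For instance, the conductivity at $\Delta=1$ is $2\mathcal S[1/\lambda]$ in Drude units. With $\gamma_E$ the Euler constant,

$$
\mathcal S[1/\lambda]=se^s\Big\{2\zeta(3)-s\Big[\big(\ln s+\gamma_E-\tfrac32\big)^2+\tfrac54\Big]+O(s^2\ln s)\Big\}. \tag{20}
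$$

The linear term and both logarithms agree with [9]. The constant in the square bracket, $2.10$, is close to the value $2.11(1)$ fitted there. However, expanding $e^s$ lowers the full constant by $2\zeta(3)$, and we have not identified why this shift is absent from that fit. The factor $e^s$ is confirmed by a sum rule in Appendix D, and the constant does not enter the results below.

## IV. Quantum boomerang effect

### A. Short times

We write $\tilde Y=s^{-1}\mathcal S[(\lambda-z)^{-1}+(\lambda+z)^{-1}]$ and $D=(1+J/s)^{-1}e_0$. Expanding in $1/s$ gives the short-time series

$$
\begin{aligned}
Y&=\sum_{n\ge0}(-1)^n\big(C_n^p+C_n^q\big)\frac{T^{n+1}}{(n+1)!},\\
C_n^p&=\sum_{i+j+k=n}\big\langle e_0,J^i\,[(N+p)^{-1}B]^j(N+p)^{-1}J^ke_0\big\rangle .
\end{aligned}\tag{21}
$$

For $n\le3$, one finds $C_n^p=(n+1)!\sum_{k=1}^{n+1}p^{-k}/k!$. Since $t/\tau=T/pq$, this reproduces the series of [12], including its quartic term $-(1+2p^2q^2)\,t^4/24\tau^4$.

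After the sign change $Q_m\to(-1)^mQ_m$, all matrices in Eq. (21) have nonnegative entries. Both $J$ and $(N+p)^{-1}B$ are then bounded entrywise by the tridiagonal matrix with rows $(m,\;2m+1/p,\;m+1/p)$. This is a Laguerre matrix, whose $n$th moment in $e_0$ is $\Gamma(n+1/p)/\Gamma(1/p)$. The term $i=n$ provides a lower bound, so that

$$
\frac{n!}{p}\le C_n^p\le\binom{n+2}{2}\frac{\Gamma(n+1/p)}{p\,\Gamma(1/p)} . \tag{22}
$$

The radius of convergence is thus exactly $t_0=\tau(1+\Delta)^2/\Delta$. This proves the value $4\tau$ estimated from 100 coefficients in [2], and gives the dependence on $\Delta$ suspected in [12].

### B. Return of the mean position

The factor $e^s$ in Eq. (19) shifts time by $t_0$, so the natural variables are

$$
U=1+t/t_0,\qquad \mathcal L=\ln U .
$$

The long-time expansion follows from the rule $e^ss^\alpha\to U^{-\alpha-1}/\Gamma(-\alpha)$, justified in Appendix C. It gives an asymptotic series $Y\sim\sum_{n\ge2}P_n/U^n$, where the $P_n$ are polynomials in $\mathcal L$ and $\varepsilon^2$. The residues computed in Appendix D lead to

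$$
\boxed{\;\frac{\langle x(t)\rangle}{v_+\tau}=\frac{4\mathcal L+2}{U^2}-\frac{2}{U^3}+\frac{P_4}{U^4}+O\Big(\frac{\mathcal L^2}{U^5}\Big)\;} \tag{23}
$$

with

$$
P_4=\mathcal L^2+\frac{\mathcal L}2-\frac38-\frac{\pi^2}6+\varepsilon^2\Big[4\mathcal L^3+8\mathcal L^2+(10-2\pi^2)\mathcal L+6-\frac{4\pi^2}3-18\zeta(3)\Big]. \tag{24}
$$

At $\Delta=1$, the leading logarithm is the tail $64\ell\tau^2\ln(t/4\tau)/t^2$ of [2]. For general $\Delta$, the return follows a universal curve in the variable $t/t_0$ up to terms of order $\ln^3t/t^4$.

In [12], simulations at $\Delta=0.66$ were fitted by $99.65\ln(0.18\,t/\tau)/(t/\tau)^2$. The caption there does not state the unit of length, which we take to be $\ell$. Equation (23), with no adjustable parameter, then compares as follows:

| $t/\tau$ | 20 | 50 | 100 |
|---|---|---|---|
| $\langle x\rangle/\ell$ from Eq. (23) | 0.314 | 0.0869 | 0.0287 |
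| Fit of [12] | 0.319 | 0.0876 | 0.0288 |

The fitted constants are effective values for a finite time window. The true asymptotic ones are $8q(t_0/\tau)^2\simeq84$ and $e^{1/2}\tau/t_0\simeq0.39$.

The left movers contribute to $\tilde Y$ the amount $2\varepsilon s^{-1}\mathcal S[\lambda(\lambda^2-s^2/4)/(\lambda^2-z^2)^2]$, by Eq. (7). Comparing with Eq. (9), we find

$$
\langle x\rangle_-=\varepsilon\langle x\rangle,\qquad \langle x\rangle_+=(1-\varepsilon)\langle x\rangle, \tag{25}
$$

up to terms of order $\ell\mathcal L^3/U^4$.

### C. Width and shape of the packet

For $j=2$, Eqs. (8) and (9) give $d\langle y^2\rangle/dT=2Y+O(\mathcal L^3/U^4)$. Hence

$$
\frac{\langle x^2(t)\rangle}{4\ell^2}=8\zeta(3)-\frac{8\mathcal L+12}{U}+\frac2{U^2}+O\Big(\frac{\mathcal L^3}{U^3}\Big). \tag{26}
$$

For general $j$, the bracket in Eq. (8) is $2\lambda^{1-j}+O(s^2)$ if $j$ is even, and $s(1+j\varepsilon)\lambda^{-j}+O(s^3)$ if $j$ is odd. The residue at $\nu=0$ then yields

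$$
\langle y^j\rangle=\begin{cases}\langle y^j\rangle_G-\big[2j(2\mathcal L)^{j-1}+O(\mathcal L^{j-2})\big]/U, & j\ \text{even},\\[3pt] \big[(1+j\varepsilon)(2\mathcal L)^j+O(\mathcal L^{j-1})\big]/U^2, & j\ \text{odd}.\end{cases} \tag{27}
$$

All moments converge to those of $n_G$. Since $n_G$ has exponential tails, the density converges weakly to it.

Equation (27) also predicts an effect with no counterpart for equal velocities. For $\Delta>(j+1)/(j-1)$, the odd moment of order $j\ge3$ approaches zero from the side opposite to the launch. In particular, when $v_->2v_+$, the third moment is negative at long times while the mean position is positive.

## V. Conclusion

We have solved the Berezinskii equations at finite frequency for arbitrary left-right asymmetry. The solution gives the density in the Laplace domain and the complete long-time expansion of its moments, including the return law of the boomerang effect.

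These results are exact for Eq. (2), that is, when the weak-disorder limit is taken before the long-time limit. The long-time series is asymptotic, and we do not claim that it converges. Energies at which four states propagate are not covered and would be a natural next step.

## Appendix A: Derivation of the recursion relations

We use the reflection-coefficient method of random layered media [17]. By Parseval's identity, $\tilde n_\pm$ is an integral over $E$ of the squared solution of Eq. (2) at the complex frequency $E+is/2$. Factoring out $e^{ipEy}$ from $a$ and $e^{-iqEy}$ from $b$ replaces $w$ by $we^{-iEy}$, which has the same law. The integral over $E$ therefore identifies the two source points. It leaves the initial density convolved with $p\overline{|a|^2}$ or $q\overline{|b|^2}$, where now

$$
a'=-\tfrac{ps}2a-iwb+\delta(y),\qquad b'=\tfrac{qs}2b+iw^*a .
$$

Let $r=b/a$ at $0^+$ and $\rho=a/b$ at $0^-$. These reflection amplitudes are independent and have uniform phases. Matching at the source gives $a(0^+)=1/(1-r\rho)$ and $b(0)=r/(1-r\rho)$. For $y>0$, put $h=a(y)/a(0^+)$. Averaging over the phase of $\rho$,

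$$
\overline{|a(y)|^2}=\sum_m\overline{|\rho|^{2m}}\,Z_m,\qquad Z_m=\overline{|r|^{2m}|h|^2}.
$$

We keep the observation point fixed and move the source to the left. The Riccati equation and the equation for $h$ become, in Itô form with $dW\,dW^*=dy$,

$$
dr=-(1+\tfrac s2)r\,dy-i(dW^*+r^2dW),\qquad dh=-\tfrac12(1+ps)h\,dy-irh\,dW .
$$

Itô's formula gives $\partial_yZ=-[B+s(N+p)]Z=-(\mathcal H-z)Z$. Applied to $|r|^{2m}$ alone, it gives the recursion (4) in the stationary state. Hence $\overline{|r|^{2m}}=\overline{|\rho|^{2m}}=R_m$ and $Z(0)=R$.

The decrease of the flux implies $|h|^2\le(1-|r(y)|^2)^{-1}$. This quantity has finite moments by Eq. (4), so $Z_m\le CR_{2m}^{1/2}$ decays faster than any power of $m$. Therefore $Z=e^{-y(\mathcal H-z)}R$.

For $\overline{|b|^2}$, the extra factor $|r(y)|^2$ changes the initial condition to $\hat R$. For $y<0$, we exchange $(a,p,r)$ with $(b,q,\rho)$. The factor $|r|^2$ in $|b(0)|^2$ then changes the other block to $\hat R$. This proves Eq. (5).

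## Appendix B: Floquet solutions and quantization condition

**Construction.** We seek $F_\nu=\sum_{k\in\mathbb Z}b_k\xi^{\nu+2k}$ with $b_0=1$. Write $\lambda=-\Lambda+c^2(d-1)$ and define

$$
E_k=2k(2\nu+2k+1),\quad g_k^+=(\nu+2k+1)(\nu+2k+2),\quad g_k^-=(\nu+2k)(\nu+2k-1).
$$

The equation $\mathcal HF_\nu=\lambda F_\nu$ becomes $(E_k+c^2d)b_k=g_k^+b_{k+1}+c^2b_{k-1}$. We set $b_k=c^2b_{k-1}/(E_ku_k)$ for $k>0$ and $b_k=g_k^+b_{k+1}/(E_ku_k)$ for $k<0$. Then

$$
u_k=1+\frac{c^2}{E_k}\Big[d-\frac{g_k^\pm}{E_{k\pm1}u_{k\pm1}}\Big]\quad(\pm k>0),\qquad d=\frac{g_0^+}{E_1u_1}+\frac{g_0^-}{E_{-1}u_{-1}} . \tag{B1}
$$

Restrict $\nu$ to a fixed vertical strip, with disks of radius $1/16$ removed around the half-integers other than $-1/2$. There $|E_k|\ge|k|(|k|+|\nu|)/C$. For small $|c|$, Eq. (B1) is thus a contraction on $\sup_k|u_k-1|\le1/2$, uniformly in $\nu$. Its solution is analytic in $(\nu,c^2)$ and satisfies

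$$
|u_k-1|\le\frac{C|c|^2(1+|\nu|)}{|k|(|k|+|\nu|)} .
$$

Iteration gives Eq. (15), with $|\lambda+\Lambda|\le C|c|^2(1+|\nu|)$. The products $\Pi_\pm=\prod_{\pm k>0}u_k$ converge, with $|\ln\Pi_\pm|\le C|c|^2\ln(2+|\nu|)$. The substitution $\nu\to-1-\nu$ preserves $\lambda$ and exchanges $\Pi_+$ with $\Pi_-$.

**Behavior at the end points.** As $k\to+\infty$, $\Pi_+b_k$ approaches the Taylor coefficient of a Bessel function, and $b_{-k}\simeq A(\nu)/k$. It follows that

$$
F_\nu\simeq G(\nu)\frac{e^{c\xi}}{\sqrt\pi\,c\xi}\quad(\xi\to\infty),\qquad F_\nu\simeq-A(\nu)\ln(\xi-1)\quad(\xi\to1),
$$

$$
G=\frac{\Gamma(\nu+\frac32)}{\Pi_+}\Big(\frac2c\Big)^{\nu},\qquad A=\frac{\Gamma(\frac12-\nu)}{2^{1+\nu}\sqrt\pi\,\Gamma(-\nu)\,\Pi_-}.
$$

Let $\hat F_\nu=F_\nu/A(\nu)=-\ln\frac{\xi-1}2+M_\nu+o(1)$. The solution decaying at infinity is $\hat F_{-1-\nu}+\theta\hat F_\nu$, with

$$
\theta=-\frac{A(\nu)G(-1-\nu)}{G(\nu)A(-1-\nu)} .
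$$

It is regular at $\xi=1$ precisely when $\theta=-1$. This expression is Eq. (16), with $(\Pi_+/\Pi_-)^2$ as the last factor. We identify that factor below.

**Normalization of the modes.** Put $\delta M=M_\nu-M_{-1-\nu}$. The regular solution equal to 1 at $\xi=1$ is $P=(\hat F_\nu-\hat F_{-1-\nu})/\delta M$. A clockwise turn $\mathcal T$ around $\xi=1$ adds $2\pi iP$ to each $\hat F$. The operator $\mathcal{MT}$ continues $\xi$ to $-\xi$ along a symmetric path through the origin. It is therefore conjugate to parity, and its trace vanishes:

$$
2i\sin\pi\nu+4\pi i\cos\pi\nu/\delta M=0 .
$$

Thus $\delta M=-2\pi\cot\pi\nu$. The decaying solution, normalized as $-\ln\frac{\xi-1}2+M(\lambda)$, has

$$
M(\lambda)=M_{-1-\nu}-2\pi\cot\pi\nu\,\frac{\theta}{1+\theta}. \tag{B2}
$$

This solution is twice the Green's function of $\mathcal H$ between $\xi$ and 1. Hence $M$ is analytic off the spectrum, with poles $2\psi_n(1)^2/(\lambda_n-\lambda)$, and

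$$
\psi_n(1)^2=\pi\cot\pi\nu_n\,\frac{\lambda'(\nu_n)}{\partial_\nu\ln\theta(\nu_n)} . \tag{B3}
$$

Equations (12) and (13) give a second expression, $\psi_n(1)^2=\pi\cot\pi\nu_n\;s\,d\nu_n/ds$. Comparing the two shows that

$$
s\,\partial_s\ln\theta=-\lambda'(\nu)\qquad\text{whenever }\theta=-1 .
$$

At fixed $\nu=-\frac12+i\mu$ with $\mu>0$, we have $|\theta|=1$, and the phase of $\theta$ diverges as $s\to0$. The relation therefore holds along a sequence $s\to0$. Both sides are analytic in $(\nu,c^2)$, so it holds identically. This is a relation of the Matone type [18], and integrating it gives the last factor of Eq. (16).

**Integral representation.** Consider the strip $|\mathrm{Re}\,\nu+\frac12|\le\frac14$. By Stirling's formula and the bounds above,

$$
\partial_\nu\ln\theta=2\ln s-[2+O(c^2)]\ln(2+|\nu|)+O(1).
$$

For small $s$, the zeros of $1+\theta$ are thus simple and lie on the central line. They are $\nu_n$, $-1-\nu_n$ and $-\frac12$. The last one is cancelled by the zero of $\Xi$.

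By Eq. (B3), $\Xi(1-\theta)/(1+\theta)$ has residue $-w_nf(\lambda_n)/(se^s)$ at both $\nu_n$ and $-1-\nu_n$. This function is odd under $\nu\to-1-\nu$, so the two sides of the strip contribute equally. We close the contour along horizontal segments through points where $\theta=1$, on which the integrand is exponentially small. This gives Eq. (17).

## Appendix C: Control of the expansions

**Real $s$.** In Eq. (17), write $(1-\theta)/(1+\theta)=1-2\theta/(1+\theta)$. The first term gives a function analytic at $s=0$. For the second, the bounds of Appendix B give $|\theta|\le Cs^{2\mathrm{Re}\,\nu+1}$ for $-\frac14\le\mathrm{Re}\,\nu\le l_0+\frac14$, outside the removed disks. The function $\Xi$ decays exponentially with $|\mathrm{Im}\,\nu|$. Moving the line to $\mathrm{Re}\,\nu=l_0+\frac14$ produces the remainder in Eq. (19), together with circles around the integers and half-integers.

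On a circle around a half-integer, Eq. (B2) turns the integrand into

$$
\frac{\pi^2f(\lambda)}{\sin^2\pi\nu}\,\big[M(\lambda)-M_{-1-\nu}\big]\,d\lambda .
$$

The term with $M(\lambda)$ is analytic in $\lambda$ inside the image of the circle and integrates to zero. The other term is analytic at $s=0$ and joins $\mathcal A_f$. This proves Eq. (19).

**Complex $s$.** Fix a sector $|\arg s|\le\varphi_0<\pi$. The operators $\mathcal H\mp z$ equal $B+s(N+p)$ and $B+s(N+q)$. Their numerical ranges stay at a distance of at least $(1+|s|)/C$ from zero. Moreover, $D=s(J+s)^{-1}e_0$ is bounded because $J\ge0$. The transforms of all moments are therefore analytic and $O(|s|^{-2})$ in the sector.

Truncate the expansion (19) of such a transform so that the remainder is $O(s^\alpha)$ for $s>0$. The Phragmén–Lindelöf principle, with the harmonic function $\arg s\,\ln|s|$, bounds this remainder by

$$
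C|s|^{\alpha-(\alpha+2)|\arg s|/\varphi_0}.
$$

Since $\alpha$ is arbitrary, the expansion holds to all orders in every smaller sector. We can then bend the inversion contour onto the rays $\arg s=\pm3\pi/4$ and integrate term by term with Hankel's formula. This is the rule used in Sec. IV B. Pure nonnegative powers of $s$ do not contribute.

## Appendix D: Evaluation of the residues

We take $f=\lambda/(\lambda^2-z^2)$ and expand Eq. (19) in powers of $\theta$.

**First order in $\theta$.** Neglect the corrections of relative order $s^2$ for now. The duplication and reflection formulas reduce the contribution to $Y$ to

$$
-2\sum_l\operatorname*{Res}_{\nu=l}\frac{\phi(\nu)\,U^{-2-2\nu}}{\nu^2(1+\nu)},\qquad \phi=\frac{\Gamma(1+\nu)^7\,\Gamma(1-\nu)}{\Gamma(1+2\nu)^3}=1-\frac{\pi^2}3\nu^2+6\zeta(3)\nu^3+\dots
$$

The pole at $\nu=0$ gives $(4\mathcal L+2)/U^2$, and the pole at $\nu=1$ gives $1/(8U^4)$.

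**Corrections of relative order $s^2$.** By Eqs. (15) and (16), they multiply the integrand by $1+c^2X$, where

$$
X=\frac{\beta_1}\Lambda-\Big(\nu+\frac32\Big)\frac{d\beta_1}{d\Lambda}+\frac{4\varepsilon^2}{\Lambda^2}.
$$

They add to $Y$ the term $-\frac14\operatorname{Res}_{\nu=0}\big[\nu^{-2}\phi\,(3+2\nu)X\,U^{-4-2\nu}\big]$. We have

$$
(3+2\nu)X=-\frac2\nu+1+2\nu+\frac{4\varepsilon^2}{\nu^2}\big(3-4\nu+5\nu^2-6\nu^3\big)+O(\nu^2),
$$

so this term equals $(P_4-\frac18)/U^4$.

**Higher orders in $\theta$.** Near $\nu=0$, $\theta\simeq\nu s^{1+2\nu}/4$ and $\Xi\simeq\nu^{-4}$. The $\theta^2$ term has a double pole and contributes $e^ss^2\ln s$ to $\tilde Y$, that is, $-2/U^3$. Its correction of relative order $s^2$ is $O(\mathcal L^2/U^5)$. At leading order, the $\theta^3$ term has a simple pole and produces no logarithm. All remaining terms are smaller, which proves Eq. (23).

**Check by a sum rule.** The identity $\mathcal S[\lambda]=s/2$ requires the right-hand side of Eq. (19) to equal $e^{-s}/2$ for $f=\lambda$. Odd powers of $s$ come only from the residues. At first order, the pole $\nu=0$ gives $-s/2$. At third order, the poles $\nu=0$ and $\nu=1$ give

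$$
-\frac{s^3}{48}\Big(2\ln s+2\gamma_E-\frac76\Big)+\frac{s^3}{48}\Big(2\ln s+2\gamma_E-\frac{31}6\Big)=-\frac{s^3}{12}.
$$

Both values are the required ones. This tests the prefactor $e^s$, the coefficient $\beta_1$ and the last factor of Eq. (16).
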